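# THE FEWEST MONOCHROMATIC SCHUR TRIPLES IN A 2-COLORING OF $[1,n]$: EXACTLY $\lceil n(n-7)/22\rceil$, UNLESS $n=8$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine, for every $n$, the least number of monochromatic Schur triples $\{i,j,i+j\}$, $i<j$, in a 2-coloring of $[1,n]$, and for large $n$ we find all optimal colorings. We also determine the exact least number of monochromatic solutions of $x_1+\dots+x_k=z$, for every $n$ and every sufficiently large $k$. No computer is needed.

**The Story So Far:** Graham asked how few monochromatic Schur triples a 2-coloring of $[1,n]$ can have (see [GRR]). Robertson and Zeilberger [RZ] and, independently, Schoen [S] showed that the answer is $n^2/22+O(n)$. Datskovsky [D] and Thanatipanonda [T] gave further proofs. Schoen also studied the shape of the optimal colorings and, as reported in [KW], obtained an exact value for $n$ divisible by 22.

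Koutschan and Wong [KW] counted ordered triples, allowing $i=j$, and arrived at $\lfloor (n^2-4n+6)/11\rfloor$. Their derivation takes as given that some optimal coloring consists of three blocks. For the count used in [RZ], that assumption fails at $n=8$, and there are optimal colorings of other shapes for arbitrarily large $n$.

**Exact Problem:** For a partition of $[1,n]$ into a red set $R$ and a blue set $B$, define:

- $F$, the number of monochromatic triples $\{i,j,i+j\}$ with $i<j$;
- $M_k$, the number of monochromatic $(x_1,\dots,x_k,z)$ with $x_1+\dots+x_k=z$.

Find the minima of $F$ and $M_k$ with no error term.

We write colorings as words, and set $\binom yj=0$ for $y<j$. For integers $s,u,v\ge0$ put
$$f(s,u,v)=\Big\lfloor\frac{(s-1)^2}4\Big\rfloor+\Big\lfloor\frac{(u-1)^2}4\Big\rfloor+\binom v2,\qquad
m_k(n)=\min_{ks+u+v=n}\Big\{\binom sk+\binom uk+k\binom vk\Big\}.$$

**Theorem 1.** *The minimum of $F$ is $\lceil n(n-7)/22\rceil$ for every $n\ne8$, and is $0$ for $n=8$.*

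*For large $n$, the optimal colorings are, up to renaming the colors, precisely the following. Take $R^sB^{s+u}R^v$ with $2s+u+v=n$ and $f(s,u,v)=\lceil n(n-7)/22\rceil$. If $s$ is odd, optionally exchange the colors of $s$ and $s+1$. If $t=2s+u$ is odd, optionally exchange those of $t$ and $t+1$.*

**Theorem 2.** *There is an absolute constant $k_0$ such that, if $k=2$ or $k\ge k_0$, the minimum of $M_k$ is $m_k(n)$ for every $n$. If $k\ge k_0$ and $n>40k^2$, every optimal coloring has the form $R^sB^{(k-1)s+u}R^v$, up to renaming the colors.*

The case $k=2$ makes the formula of [KW] unconditional. By Hölder's inequality, for fixed $k$,
$$m_k(n)=\frac{n^k}{k!\,\big(k^{k/(k-1)}+1+k^{-1/(k-1)}\big)^{k-1}}+O_k(n^{k-1}).$$
Also, $m_k(n)=0$ exactly when $n<k^2+k-1$, which agrees with the generalized Schur number of Beutelspacher and Brestovansky [BB].

**Three Blocks:** Let $ks+u+v=n$, $t=ks+u$ and $v\le t$, and consider $R^sB^{(k-1)s+u}R^v$. It has $\binom uk$ blue solutions and $\binom sk$ red solutions with $z\le s$. Every other red solution has exactly one summand above $t$, and there are at most $k\binom vk$ of these. In the definition of $m_k(n)$ we may take $v\le u$, so $\min M_k\le m_k(n)$ for all $k$.

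If $k=2$ and $v\le s$, the same count gives
$$F=f(s,u,v),\qquad M_2=G(s,u,v):=\binom s2+\binom u2+2\binom v2 .$$
Whenever $2s+u+v=n$, Cauchy–Schwarz gives
$$f\ge\frac{(s-1)^2+(u-1)^2}4+\frac{(v-\frac12)^2}2-\frac58\ge\frac{(n-\frac72)^2}{22}-\frac58=\frac{n(n-7)-\frac32}{22}.$$
Since $22f$ and $n(n-7)$ are both even,
$$f(s,u,v)\ge\lceil n(n-7)/22\rceil. \tag{1}$$
For $n=1,\dots,11$, equality holds at
$$(0,1,0),(1,0,0),(1,1,0),(1,1,1),(2,1,0),(2,1,1),(2,2,1),(3,1,1),(3,2,1),(3,2,2),(4,2,1).$$
Adding $(4,2,1)$ raises $n$ by 11 and both sides of (1) by $n+2$, so equality is attained for every $n$. For $n=8$, the coloring with $R=\{1,2,4,8\}$ has $F=0$. It remains to prove the lower bounds.

**Folding the Interval:** Take $k=2$ and an arbitrary coloring. We pair $a$ with $n+1-a$. This pairing comes from Datskovsky's proof, as presented in [TW]; here we turn it into an exact identity.

Let $N=\lfloor n/2\rfloor$, let $g=1$ on $B$ and $g=-1$ on $R$, and put
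$$W_a=\sum_{a<x\le n-a}g(x)\qquad(0\le a\le N).$$
Name the colors so that $H:=\max_a|W_a|=\max_a W_a$, and define
$$s=\frac{n-H}2,\qquad u=\frac{H+W_0}2,\qquad v=\frac{H-W_0}2,\qquad d_a=\frac{H-W_a}2 .$$
These are nonnegative integers, with $2s+u+v=n$, $u+v=H$ and $d_a\le H$. Call $d_a$ the *depth* at $a$. Let $\iota=1$ if $n$ is odd and the middle number $N+1$ is red, and $\iota=0$ otherwise.

For $1\le a\le N$, the $a$-th *letter* is the ordered pair of colors of $a$ and $n+1-a$. A letter $BB$ raises the depth by 1, and $RR$ lowers it by 1. The *mixed* letters $RB$ and $BR$ leave it unchanged.

The depth starts at $v$, visits $0$, and ends at $\lfloor H/2\rfloor+\iota$. So $RR$ occurs $v+r$ times for some $r\ge0$, and the number of unmixed letters is $\mu=v+\lfloor H/2\rfloor+\iota+2r$. Give a letter $RB$ the *cost* $d_a$, and a letter $BR$ the cost $H-d_a$.

**The Folding Identity.** *We have $v\le s$ and*
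$$M_2=G(s,u,v)+X,\qquad X:=(H-1)\Big(r+\frac\iota2\Big)+(\text{total cost of the mixed letters})\ \ge0 .$$

**Proof:** The number of mixed letters is $N-\mu=s-v-\iota-2r$, so $v\le s$. If $H=0$ then $r=\iota=0$, so $X\ge0$ always.

Sum $1+g(x)g(y)+g(x)g(z)+g(y)g(z)$ over $x+y=z\le n$, grouping the terms $g(x)g(y)$ by $a=\min(x,y)$. This gives
$$4M_2=\binom n2+(W_0^2-n)+\sum_{a=1}^N\big(1+2g(a)W_a\big).$$
At an unmixed letter, $2g(a)W_a=\frac12(W_{a-1}^2-W_a^2)-2$. At a mixed letter, $W_{a-1}=W_a$ and $2g(a)W_a=-2H+4\cdot\text{cost}$. So the last sum equals
$$N+\tfrac12(W_0^2-W_N^2)-2HN+2(H-1)\mu+4(\text{total cost}).$$
As $W_N^2$ is the parity of $n$, the difference $M_2-X$ depends only on $n$, $H$ and $W_0$. The coloring $\chi_0=R^sB^{s+u}R^v$ has the word $(RR)^v(RB)^{s-v}(BB)^{\lfloor H/2\rfloor}$. It has the same $H$ and $W_0$, and it has $X=0$ and $M_2=G$. ∎

This proves Theorem 2 for $k=2$.

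If $r=0$, the depth first descends to $0$ and then ascends, so it never exceeds $\max(v,(H+1)/2)$. Hence
$$r=0\ \Longrightarrow\ \text{every }BR\text{ costs at least }\min(u,(H-1)/2). \tag{2}$$
In particular, if $X=0$, $u\ge1$ and $H\ge2$, then the coloring is $\chi_0$.

**The Doubling Pairs:** Let $D$ be the number of $x\le N$ such that $x$ and $2x$ have different colors. Then
$$2F=M_2-N+D=G+X-N+D. \tag{3}$$
Leaving $\chi_0$ can lower $D$. We show that $X$ pays for this.

**Sorting Lemma.** *If $u\ge2$ and $X<\min(2u,H-1)$, then $F\ge\lceil n(n-7)/22\rceil$.*

**Proof:** The hypothesis forces $r=0$. Put $t=2s+u$ and choose an even $c$ with $s\le c\le t/2$. Then
$$D\ge L:=\sum_{x\le c}\big(1_R(x)-1_R(2x)\big)+\sum_{c<x\le N}\big(1_R(2x)-1_R(x)\big),$$
with equality for $\chi_0$.

We can write $L=\sum_{x\in R}\omega(x)$ with $\omega=\sigma+\pi$. Here $\sigma$ is $1$ on $[1,c]$, $-1$ on $(c,N]$, and $0$ beyond $N$. The function $\pi$ is $0$ on odd numbers, $-1$ on even numbers up to $2c$, and $1$ on larger even numbers. Because $c$ is even,
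$$|\omega(y)-\omega(y+1)|\le1\quad(y\ne N),\qquad \omega(N)\le\omega(N+1). \tag{4}$$
We transform the coloring into $\chi_0$ in three stages, keeping $s,u,v$ fixed and tracking $X+L$.

*Stage 1: replace each $BR$ by $RB$.* At position $a$ this changes $X+L$ by
$$\delta=2d_a-H+\omega(a)-\omega(n+1-a)\le 2d_a-H+2 .$$
So $\delta\le0$ unless the letter is *deep*, meaning $d_a\ge(H-1)/2$.

By (2), each deep mixed letter contributes at least $\min(u,(H-1)/2)$ to $X$, and so does a red middle number. By hypothesis there is at most one such item. Suppose that it is a $BR$ at $a$, so that $\iota=0$.

- If it lies on the ascent, then $d_a=d_N$. Any later letter would be mixed and deep, so $a=N$. Now (4) gives $\delta\le0$, both for even $n$ (where $2d_a=H$) and for odd $n$ (where $2d_a=H-1$).
- If it lies on the descent, all earlier letters are $RR$, so $a\le v$. Then $n+1-a>t\ge2c$, so $\omega(n+1-a)\ge0$ and $\delta\le2v-H+1=v-u+1$.

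*Stage 2: sort the word.* Repeatedly replace $(RB)(RR)$ by $(RR)(RB)$, and $(BB)(RB)$ by $(RB)(BB)$. Each step lowers $X$ by 1 and exchanges the colors of some $y$ and $y+1$ with $y\neq N$. By (4), $X+L$ does not increase.

*Stage 3: remove a red middle.* If $\iota=1$, we now have $X=(H-1)/2$. Slide the red number from $N+1$ down to $s$, in $(H+1)/2$ steps. By (4), the first step does not raise $L$, and each other step raises it by at most 1. We arrive at $\chi_0$, where $X=0$, so again $X+L$ has not increased.

By (3), therefore,
$$2F\ge2f(s,u,v)-\max(0,v-u+1).$$
If $v\le u$, integrality gives $F\ge f(s,u,v)$. If $v>u$, then $v\ge3$, and $f(s,u,v)-f(s,u+1,v-1)=v-1-\lfloor u/2\rfloor$. So $2F\ge2f(s,u+1,v-1)+v-3$. In both cases (1) finishes the proof. ∎

**No Coloring Does Better:** The lower bound in Theorem 1 is trivial for $n\le8$. Suppose that $n\ge9$ and $22F<n(n-7)$. The residues of $n(n-7)$ modulo 22 are $0,8,10,12,16,18$, so $22F\le n(n-7)-8$.

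Put $q=(n-2)/11$ and write
$$(s,u,v)=(4q+\tfrac12+\alpha,\ 2q+\tfrac12+\beta,\ q+\tfrac12+\gamma),\qquad 2\alpha+\beta+\gamma=0 .$$
Then $G=11q^2-\frac12+E$, where by Cauchy–Schwarz
$$E:=\tfrac12\alpha^2+\tfrac12\beta^2+\gamma^2\ge\max\big(\tfrac{11}6\alpha^2,\ \tfrac{11}{18}\beta^2\big).$$
Now (3) gives
$$E+X+D\le\tfrac52q-\tfrac3{22}. \tag{5}$$
This has three consequences.

- Since $E+2u\ge4q+1+2\beta+\frac{11}{18}\beta^2\ge4q-\frac7{11}$, we have $X<2u$. In particular $u\ge1$.
- Since $E+H-1\ge3q-2\alpha+\frac{11}6\alpha^2\ge3q-\frac6{11}$, we have $X<H-1$ if $n\ge12$.
- If $n\ge13$ and $u=1$, then $E+1\ge\frac{11}{18}(2q-\frac12)^2+1>\frac52q-\frac3{22}$. So the integer $X$ is $0$ and the coloring is $\chi_0$, contradicting (1).

Thus for $n\ge13$ the Sorting Lemma applies and gives a contradiction.

The case $n=11$ follows from $n=10$. For $n=9,10,12$ we have $G+X+D\le4,7,10$ respectively, while $G\ge4,6,9$. Also $H\ge2$, since otherwise $\binom s2$ alone is too large. The coloring is not $\chi_0$, by (1). Therefore $X=1$, $D=0$ and $n\in\{10,12\}$.

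Rename the colors so that $1,2,4,8$ are red.

- If $3,6$ are red, the triples $\{1,2,3\},\{1,3,4\},\{2,4,6\}$ give $F\ge3$. So they are blue, and 9 completes $\{1,8,9\}$ or $\{3,6,9\}$.
- If $5,10$ are red, then $\{1,4,5\}$ and $\{2,8,10\}$ give $F\ge3$. So they are blue, and 7 completes $\{1,7,8\}$ or $\{3,7,10\}$. Hence $F\ge2$, which settles $n=10$.
- For $n=12$, a blue 7 also gives $\{5,7,12\}$. If 7 is red, then 11 completes $\{4,7,11\}$ or $\{5,6,11\}$. Hence $F\ge3$.

This proves the formula in Theorem 1.

**All the Champions:** Let $n$ be large and the coloring optimal. Then (5) holds with $O(1)$ added on the right, so $(s,u,v)=(4q,2q,q)+O(\sqrt n)$. The Sorting Lemma applies, with $v<u$, and we may take $s+2\le c\le t/2-1$. Optimality forces equality in (1), and forces every step of the transformation to preserve $X+L$.

In the lower half of the interval, the last exchange is at $y=s$. The one before it, if there is one, is at $y=s\pm1$. An exchange at one of these places raises $L$ by 1 if $y$ is odd, and lowers it if $y$ is even. So there is at most one exchange, and there is one only if $s$ is odd. The same argument applies to $t$ in the upper half.

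This excludes a red middle number. It also excludes $BR$, since $\delta=0$ requires depth at least $H/2-1\ge2$, and hence two exchanges in one half.

Conversely, equality in (1) forces $(s,u,v)=(4q,2q,q)+O(1)$. Each permitted exchange then raises $X$ by 1 and lowers $D$ by 1, so it leaves $F$ unchanged. Theorem 1 is proved. ∎

**An Extension to Many Summands:** We now prove Theorem 2 for large $k$, with fresh notation. We identify sets with their indicator functions. Thus $A^{*j}(d)$ counts the $j$-tuples from $A$ with sum $d$. Let $\rho_A(d)=|A\cap(A-d)|$. A color class $A$ contains
$$\sum_{z\in A}A^{*k}(z)=\sum_dA^{*(k-1)}(d)\rho_A(d)$$
solutions. For an interval $I$, the function $I^{*j}$ is symmetric and unimodal.

**Convolution Lemma.** *Let $j\ge2$.*

*(a) If $A$ contains all but $s$ of the positive integers, then $A^{*j}(d)\ge\binom{d-js-1}{j-1}$.*

*(b) If $A\subseteq[1,a]$ has $a-h$ elements and $I=[2h+1,a-2h]$, then $A^{*j}\ge I^{*j}$.*

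**Proof:** (a) For $j=2$ this is the union bound. For the inductive step, sum $\binom{d-x-js-1}{j-1}$ over $x\in A$. The summand is nonincreasing in $x$, so the worst case is $A=(s,\infty)$.

(b) Let $J=[h+1,a-h]$ and $\delta=|d-a-1|$. Then
$$(A*A)(d)\ge(a-2h-\delta)_+=(J*J)(d),\qquad (A*J)(d)\ge(a-3h-\delta)_+\ge(I*I)(d).$$
Hence $A^{*2}\ge I^{*2}$ and $A^{*3}\ge A*J*J\ge I^{*3}$. Every $j\ge2$ is a sum of 2's and 3's. ∎

If $n<k^2$ then $m_k(n)=0$, so let $\ell=n/k\ge k$. All asymptotic notation refers to $k\to\infty$, uniformly in $n$, and $c$ denotes positive absolute constants. Fix a coloring with
$$M:=M_k\le m_k(n)\le\binom{\lfloor\ell\rfloor}k\le\Big(\frac{e\ell}k\Big)^k. \tag{6}$$
We must show that $M\ge m_k(n)$. Note that (6) rules out any family of $e^{-O(k)}\ell^k$ monochromatic solutions.

**Step 1: One Color Owns the Beginning.** *After naming the colors suitably, $|B\cap[1,c\ell]|=O(\ell/k)$.*

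Let $L=\lfloor\ell/2\rfloor$, $j=\lfloor k/2\rfloor$ and $P(x)=|R\cap[1,x]|-|B\cap[1,x]|$. For $d\le n$,
$$(R*R)(d)-(B*B)(d)=P(d-1). \tag{7}$$

*Case I: $|P(x)|\ge L/100$ for some $x\le L$.* Name the colors so that $P(x)>0$. By (7), $R*R\ge L/200$ on an interval $J\subseteq[1,L+1]$ with $|J|\ge L/200$.

By pigeonhole, some sum of $j$ elements from the first third of $J$ has $e^{-O(k)}\ell^{j-1}$ representations. By symmetry and unimodality, $J^{*j}$ is at least that large on an interval of length $cn$. If $k$ is odd, convolve once more with $R\cap[1,L]$, which has at least $L/100$ elements. We obtain an interval $Z\subseteq[1,n]$, with $|Z|\ge cn$, on which $R^{*k}\ge e^{-O(k)}\ell^{k-1}$.

By (6), $|R\cap Z|=o(\ell)$. So $\rho_B(d)\ge|Z|/4$ for $d\le|Z|/2$, and
$$\big|B\cap[1,|Z|/(2k)]\big|^{k-1}\cdot|Z|/4\le M .$$
With (6), this gives the claim.

*Case II: $|P(x)|<L/100$ for all $x\le L$.* We show that this is impossible. At least $L/5$ numbers up to $L/2$ are red, so $\sum_{d\le L}(R*R)(d)\ge L^2/25$. Hence
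$$\Delta=\{d\le L:(R*R)(d)\ge L/50\}$$
has at least $L/50$ elements. By (7), both $R*R$ and $B*B$ are at least $L/100$ on $\Delta$.

If $k=2j$, each $(d_1,\dots,d_j)\in\Delta^j$ gives at least $(L/100)^j$ solutions in the color of $d_1+\dots+d_j$. This contradicts (6).

If $k=2j+1$, put $\rho=\rho_R+\rho_B$. Then
$$M\ge(L/100)^j\sum_{\Delta^j}\rho(d_1+\dots+d_j).$$
Fix $d_2,\dots,d_j$ by averaging, call their sum $d_0$, and apply Markov's inequality. We get $\Delta'\subseteq\Delta$ with $|\Delta'|\ge L/100$ such that
$$\rho(d_0+d)\le\xi:=\ell e^{O(k)}k^{-k}\qquad(d\in\Delta').$$
Call $p$ a *near-period* if $x$ and $x+p$ have the same color for all but $2\xi$ values $x\le n/2$. If $d<d'$ lie in $\Delta'$, then $d'-d$ is a near-period. Indeed, with at most $2\xi$ exceptions, both $x$ and $x+d'-d$ differ in color from $x+d_0+d'\le n$.

For $1\le y\le L/200$, the 201 sets $\Delta'+iy$ with $0\le i\le200$ lie in $[1,2L]$, so two of them meet. Thus $iy$ is a near-period for some $1\le i\le200$. With $K=200!$, it follows that $Ky$ is a sum of at most $K$ near-periods.

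Let $Y=\lfloor\ell/(8K)\rfloor$, and let $A$ be the larger color class of $\{K,2K,\dots,YK\}$. Take any $x_2,\dots,x_k\in A$. For all but $2kK\xi=o(\ell)$ elements $x_1\in A$, the sum $x_1+\dots+x_k\le n/8$ has the color of $x_1$. This gives $e^{-O(k)}\ell^k$ solutions, contradicting (6).

**Step 2: Red Is Sparse.** *Fix $\theta\in(0,1)$ and suppose that $h=|B\cap[1,\theta\ell]|=O(\ell/k)$. Then every interval of length at most $0.9\,\theta n$ contains at most $\ell+2kh+O(\ell/k)$ red numbers.*

Apply part (b) of the Convolution Lemma with $a=\lfloor\theta\ell\rfloor$, so that $|I|\ge\theta\ell/2$. Count the compositions of $\lfloor\ell\rfloor+1$ into $k-1$ parts of size at most $|I|$, using the union bound. Then shift each part by $2h$, and use symmetry and unimodality. For $d_0:=\lfloor\ell\rfloor+1+2kh\le d\le0.9\,\theta n$ we get
$$R^{*(k-1)}(d)\ge\binom{\lfloor\ell\rfloor}{k-2}\Big(1-k(1-\theta/2)^{k-2}\Big)\ge\frac12\binom{\lfloor\ell\rfloor}{k-2}.$$
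By (6), only $O(\ell^2/k^2)$ red pairs are at such distances. An interval with $d_0+y$ red numbers contains at least $\binom{y+1}2$ red pairs at distance at least $d_0$. So $y=O(\ell/k)$, as claimed.

Steps 1 and 2 together give $|R|=O(\ell)$.

**Step 3: Almost No Early Blue.** *We have $h_0:=|B\cap[1,0.99\ell]|\le\ell/k^4$, and each half of $[1,n]$ contains at most $(1+o(1))\ell$ red numbers.*

For $d\le0.999n$ we have $\rho_B(d)\ge n-d-2|R|\ge\ell$. So at most $M/\ell$ blue $(k-1)$-tuples have sum at most $0.999n$.

Suppose that constants $\lambda\ge1$ and $\gamma\in(0,1)$ satisfy
$$|B\cap[1,\lambda\ell]|\ge c\ell,\qquad 0.99(1-\gamma)+\lambda\gamma\le0.999 .$$
Take $i=\lceil(1-\gamma)k\rceil$ blue entries from $[1,0.99\ell]$ and the other $k-1-i$ from $[1,\lambda\ell]$. Then $h_0^i(c\ell)^{k-1-i}\le M/\ell$, so
$$h_0\le\ell\,k^{-1/(1-\gamma)+o(1)} .$$
Since $|R|=O(\ell)$, we may first take $\lambda$ large and $\gamma$ small. This gives $h_0=o(\ell/k)$. Step 2 with $\theta=0.99$ now gives the bound for each half. We may then take $\lambda=1.001$ and $\gamma=0.8$, which gives $h_0\le\ell/k^4$.

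**Step 4: The Exact Count.** Put $a=\lfloor0.6\ell\rfloor$ and $h=|B\cap[1,a]|\le\ell/k^4$, and define
$$s=h+|R\cap[1,n/2]|,\qquad v=|R\cap(n/2,n]|,\qquad u=n-ks-v,\qquad w=\max(s,v).$$
Here $u$ may be negative. By Step 3, $0.98\ell\le s\le w\le1.01\ell\le2a$.

*Blue solutions.* Let $A$ consist of the positive integers outside $[1,a]\cup(R\cap[1,n/2])$. It omits exactly $s$ of them. If $x_2,\dots,x_k\in A$ have sum at most $n$, then each is at most $n-(k-2)a\le n/2$, and so is blue.

By part (a) of the Convolution Lemma, blue numbers $b\le n/2$ and $z$ give at least $\binom{z-b-(k-1)s-1}{k-2}$ blue solutions with $x_1=b$ and sum $z$. This expression vanishes for $z\le n/2$ and is nondecreasing in $z$. Its sum over blue $z$ is therefore at least its sum over $z\le n-v$, which is $\binom{u+s-b}{k-1}$.

Now sum over $b$. The sum of $\binom{u+s-b}{k-1}$ over all $b>s$ is $\binom uk$, and the terms with $b>n/2$ vanish. The number of red numbers in $(s,n/2]$ equals $|B\cap(a,s]|$, and each removes a term of size at most $\binom{u-1}{k-1}$. So there are at least $\binom uk+\Gamma$ blue solutions, where
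$$\Gamma=h\binom{u+s-a}{k-1}+\sum_{b\in B\cap(a,s]}\left[\binom{u+s-b}{k-1}-\binom{u-1}{k-1}\right]\ \ge0 .$$

*Red solutions.* Let $I=[2h+1,a-2h]$ and $T=R\cap(a,w]$, and put
$$\varphi=I^{*(k-1)}+(k-1)\,T*I^{*(k-2)} .$$
By part (b) of the Convolution Lemma, $R^{*(k-1)}\ge\varphi$. Since $n/2+w\le(k-2)(a+1)$, symmetry and unimodality give $\varphi(d)\ge\varphi(d')$ whenever $d'\le w$ and $d'\le d\le n/2$.

The distance between two red numbers is at least the difference of their ranks. So if one half of $[1,n]$ contains $N\le w$ red numbers, then the sum of $R^{*(k-1)}(z-x)$ over its red pairs $x<z$ is at least
$$\sum_{1\le y<y'\le N}\varphi(y'-y).$$
Because $N\le2a$, this counts all $k$-tuples of positive integers with sum at most $N$ whose last $k-1$ entries lie in $I\cup T$. By the union bound it is at least $\binom Nk-(k-1)\Lambda$, where
$$\Lambda=4h\binom w{k-1}+\sum_{b\in B\cap(a,w]}\binom{w-b}{k-1}.$$
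Apply this to the lower half with $N=s-h$. Apply it also to the upper half with $N=v$; there the one summand above $n/2$ can occupy any of $k$ positions. Since $\binom{s-h}k\ge\binom sk-\Lambda$, we conclude that
$$M\ge\binom sk+\binom uk+k\binom vk+\Gamma-k^2\Lambda. \tag{8}$$

The function $m_k$ is nondecreasing: decrease $u$ or $v$ by 1, or replace $(s,0,0)$ by $(s-1,k-1,0)$. So the first three terms of (8) add up to at least $m_k(n)$, even if $u<0$. It suffices to show that $\Gamma\ge k^2\Lambda$.

If $\ell\le40k$, then $h_0=0$. Every $b\in B\cap(a,w]$ then has $w-b<0.02\ell<k-1$. So $\Lambda=0$, and we are done.

Let $\ell>40k$, so that $w>39k$. Then
$$\Lambda\le4h\binom w{k-1}+\binom{w-a}k=O(k^{-3})\binom wk,$$
and hence $k^2\Lambda=o\big(\binom wk\big)$. Put $i=\lceil w/(10k)\rceil$. There are three cases.

*Case (i): $v>s$.* The triple $(s+i,\max(u,0),v-ik)$ shows that
$$m_k(n)\le\binom uk+\big(2+k\cdot0.9^k\big)\binom wk .$$
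But (8) gives $M\ge\binom uk+(k-o(1))\binom wk$, contradicting (6).

*Case (ii): $v\le s$ and $u<0.8s$.* We have $k(s-i)+2\lfloor0.97s\rfloor\ge n$. So the triple $(s-i,\lfloor0.97s\rfloor,\lfloor0.97s\rfloor)$ shows that
$$m_k(n)\le\big(e^{-0.1}+o(1)\big)\binom sk .$$
But (8) gives $M\ge(1-o(1))\binom sk$, again contradicting (6).

*Case (iii): $v\le s$ and $u\ge0.8s$.* Here $w=s$, and we compare $\Gamma$ with $k^2\Lambda$ term by term. As $u+s-a\ge1.18s$,
$$\binom{u+s-a}{k-1}\ge1.18^{k-1}\binom s{k-1}>4k^2\binom s{k-1}.$$
For $0\le y\le s$,
$$\binom{u+y}{k-1}-\binom{u-1}{k-1}>\sum_{0\le p<y}\binom{u+p}{k-2}\ge1.8^{k-2}\sum_{0\le p<y}\binom p{k-2}\ge k^2\binom y{k-1}.$$
Taking $y=s-b$ gives $\Gamma\ge k^2\Lambda$. Hence $M\ge m_k(n)$.

In Case (iii) the inequality is strict unless $[1,s]$ is entirely red, in which case $R\cap[1,n/2]=[1,s]$. There are then at least $\sum_{z\in B}\binom{z-ks-1}{k-1}$ blue solutions. The summand increases strictly for $z\ge n-v$. So this sum exceeds $\binom uk$ unless the remaining red numbers are the last $v$ numbers of $[1,n]$. Theorem 2 is proved. ∎

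**Note:** We conjecture that $\min M_k=m_k(n)$ for every $k\ge2$. We have not proved this for $3\le k<k_0$, and the $k_0$ that our argument gives is very large. For $k=3$ the predicted minimum is $n^3/\big(2(10+\sqrt3)^2\big)+O(n^2)$. To our recollection, this value (up to the ordering of the summands) is conjectured at the end of [TW].
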